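\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}

\begin{document}

\title{\bf A short proof of 2D boundedness in a chemotaxis--haptotaxis model
with/without sub-logistic source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xiang and Zheng on global boundedness
in a planar chemotaxis--haptotaxis model with/without sub-logistic source.
One differential inequality of Osgood type yields the $L^2$-bound of the cell
density, for parabolic and elliptic signal equations at once. Nash's smoothing
argument then gives the remaining bounds, including a time-independent bound
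for the gradient of the matrix density. The same proof covers
iterated-logarithmic damping in the fully parabolic case, which Xiang and Zheng
left open, and enlarges their small-mass threshold by a factor of eight.
\end{abstract}

\section{Introduction}

Cells that secrete a chemical and climb its gradient are described, in the
simplest setting, by the Keller--Segel system \cite{KS} with a kinetic term,
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u),\qquad \tau v_t=\Delta v-v+u,
\]
under Neumann conditions in a bounded smooth domain $\Omega\subset\mathbb R^2$.
For $f\equiv0$, solutions of small mass are bounded, whereas solutions of large
mass may blow up; see the survey \cite{BBTW}. Any logistic source prevents
blow-up \cite{OTYM}, and so do sub-logistic sources such as
$au-bu^2/\ln^\gamma(u+1)$ with $b>0$ and $0<\gamma<1$ \cite{Xiang}.

In the cancer invasion model of Chaplain and Lolas \cite{CL}, the cells $u$
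also follow the gradient of a non-diffusing matrix $w$, which is degraded by
the enzyme $v$:
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)-\xi\nabla\cdot(u\nabla w)+f(u,w),
 &x\in\Omega,\ t>0,\\
\tau v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
w_t=-vw,&x\in\Omega,\ t>0,\\
\partial_\nu u-\chi u\partial_\nu v-\xi u\partial_\nu w=\partial_\nu v=0,
 &x\in\partial\Omega,\ t>0,\\
(u,\tau v,w)(x,0)=(u_0,\tau v_0,w_0)(x),&x\in\Omega.
\end{array}\right.
\end{equation}
The initial data are nonnegative and satisfy, for some $\vartheta\in(0,1)$ and
$A_0\ge0$,
\begin{equation}\label{data}
\begin{gathered}
0\not\equiv u_0\in C(\bar\Omega),\qquad \tau v_0\in W^{1,\infty}(\Omega),\qquad
w_0\in C^{2+\vartheta}(\bar\Omega),\\
|\nabla w_0|^2\le A_0w_0\ \text{ in }\Omega,\qquad
\partial_\nu w_0=0\ \text{ on }\partial\Omega.
\end{gathered}
\end{equation}
For $f=\mu u(1-u-w)$ with $\mu>0$, boundedness is due to Tao and Wang
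\cite{TaoWang} when $\tau=0$ and to Y.~Tao \cite{YTao} when $\tau=1$.

Xiang and Zheng \cite{XZ} treated much weaker sources. Put
$W=\max_{\bar\Omega}w_0$, and let $f$ be locally Lipschitz on
$Q=[0,\infty)\times[0,W]$ (see Remark \ref{rem}(ii)), with
\begin{equation}\label{f}
f(0,\cdot)\ge0,\quad\text{and either } f\equiv0\text{ or }
f(s,w)\le a-bs\text{ on $Q$ for some }a\in\mathbb R,\ b>0.
\end{equation}
With $\ln^{[i]}$ denoting the $i$-th iterate of $\ln$, define the damping rates
\[
\mu_r=\liminf_{s\to\infty}\ \inf_{0\le w\le W}
\Big\{-\frac{f(s,w)}{s^2}\prod_{i=1}^r\ln^{[i]}s\Big\}\in[0,\infty],
\qquad r=1,2,\dots
\]
Let $M_1=\io u_0$ if $f\equiv0$, and otherwise let
\[
M_1=\io u_0+|\Omega|\inf_{0<\eta\le b}\frac1\eta\sup_{(s,w)\in Q}
\{f(s,w)+\eta s\}.
\]
Finally, let $C_{GN}$ be a constant for which the Gagliardo--Nirenberg
inequality
\begin{equation}\label{CGN}
\|\varphi\|_{L^4}\le C_{GN}\big(\|\nabla\varphi\|_{L^2}^{1/2}
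\|\varphi\|_{L^2}^{1/2}+\|\varphi\|_{L^2}\big),\qquad\varphi\in H^1(\Omega),
\end{equation}
holds. Theorem 1.1 of \cite{XZ} asserts global existence, uniqueness and the
bound \eqref{bound} below, provided that
\begin{equation}\label{XZcond}
\big\{\tau=0\text{ and }\mu_r>0\text{ for some }r\big\}
\qquad\text{or}\qquad(\chi-\mu_1)^+M_1<\frac1{2C_{GN}^4}.
\end{equation}
Its proof separates $\tau=0$ from $\tau>0$. It passes through entropies with
iterated logarithms, a generalized logarithmic Gagliardo--Nirenberg inequality,
the evolution of $\io|\nabla v|^4$ with a boundary trace estimate, and an
$L^3$-estimate. Le's later proof \cite{Le} for $\tau=0$, $w\equiv0$ and $r=1$
also combines a slowly growing entropy with a refined interpolation inequality.
We use none of these tools, and we obtain the result under a weaker hypothesis.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain, let
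$\chi,\xi,\tau\ge0$, let the data satisfy \eqref{data}, and let the locally
Lipschitz source $f$ satisfy \eqref{f}. Assume that
\begin{equation}\label{cond}
\mu_r>0\text{ for some }r\ge1\qquad\text{or}\qquad\chi M_1<\frac4{C_{GN}^4}.
\end{equation}
Then \eqref{sys} has a unique nonnegative classical solution with components in
$C(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))$, and
\begin{equation}\label{bound}
\sup_{t>0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{W^{1,\infty}(\Omega)}
+\|w(t)\|_{W^{1,\infty}(\Omega)}\big)<\infty.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
(i) Condition \eqref{XZcond} implies \eqref{cond}: under its second
alternative, either $\mu_1>0$, or $\mu_1=0$ and $\chi M_1<1/(2C_{GN}^4)$.
Theorem \ref{main} also answers the question in \cite[Remark 1.1(i)]{XZ} on
iterated-logarithmic damping with $\tau>0$ and large data. It does not answer
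the question raised there on the damping $u^2/\ln^2(u+1)$. For $f\equiv0$, Jin
and Xiang \cite{JX21} reach the range $\chi M_1<4\pi$.

(ii) In \cite{XZ} the source is only called locally bounded, but the local
theory invoked there tacitly needs more. For instance,
$f=\sqrt{|s-1|}-(s-1)^2$ satisfies \eqref{f} with $\mu_1=\infty$, and yet
$u_0=v_0=w_0\equiv1$ gives several spatially constant solutions, because
$u'=f(u)$, $u(1)=1$ has several solutions equal to $1$ on $[0,1]$. We therefore
make the usual Lipschitz hypothesis explicit. Outside the local theory, it is
used only in the bound for $\nabla w$.

(iii) In \cite{XZ}, the bound for $\nabla w$ is inferred from
$\|v\|_{W^{1,\infty}}\le C$ and $w=w_0\exp(-\int_0^tv)$, and is then used to
bound $u$. These two facts alone give only $\|\nabla w\|_{L^\infty}\le C(1+t)$,
an obstacle already noted in \cite[Section 1.4]{YTao}. Section \ref{sec:last}
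supplies a full argument.
\end{remark}

Our starting point is that a damping $-u^2/L(u)$ bounds the space-time integral
of $u^2/L(u)$, by the mass balance alone. For small mass, the usual entropy
estimate (cf.\ \cite{Xiang,XZ}) gives the same bound with $L\equiv1$. In the
$L^2$-energy inequality we cut $u$ at a level proportional to the energy
itself, and the resulting inequality closes because
$\int^\infty ds/(sL(s))=\infty$. For $L\equiv1$ this is a known Gronwall
argument; see \cite{JX18} and \cite[Lemma 4.2]{XJ}. Cutting at an
energy-dependent level is an idea from logarithmically supercritical fluid
equations, where it is done in frequency; see T.~Tao \cite{TTao}.

Haptotaxis enters the energy estimates only through Y.~Tao's one-sided bound
for $\Delta w$ \cite{YTao}, which we reprove. We pass from $L^2$ to $L^\infty$
by Nash's duality argument \cite{Nash}. For $\nabla w$ we use the positivity of
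the Neumann Green function, as in \cite{JX21,MX}. In those works the mass is
conserved, so that $\int_0^tv$ grows linearly. Here the mass may tend to zero,
and we use the accumulated mass $\int_0^t\io u$ in place of $t$.

\section{Preliminaries and basic estimates for \eqref{sys}}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and
$\|\varphi\|_{H^1}^2=\|\nabla\varphi\|_2^2+\|\varphi\|_2^2$. The positive
constants $c,C$ may depend on $\Omega$, $f$, the parameters and the initial
data, but not on time. We put $a=0$ if $f\equiv0$, so that $f\le a$ and
$a\ge0$ in all cases.

We use three cases of the planar Gagliardo--Nirenberg inequality:
\begin{equation}\label{GN}
\|\varphi\|_4^2\le C\|\varphi\|_{H^1}\|\varphi\|_2,\qquad
\|\varphi\|_3^3\le C\|\varphi\|_{H^1}^2\|\varphi\|_1,\qquad
\|\varphi\|_2^2\le C\|\varphi\|_{H^1}\|\varphi\|_1.
\end{equation}
We also use standard linear theory \cite{Cao,LSU,Lunardi,Winkler}. In
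particular, the Neumann heat semigroup is positive, is uniformly bounded on
$W^{1,\infty}(\Omega)$, and satisfies
\begin{equation}\label{heat}
\|e^{t\Delta}\|_{L^1\to L^2}+\|e^{t\Delta}\|_{L^\infty\to W^{1,\infty}}
+\|e^{t\Delta}\nabla\cdot\|_{L^\infty\to L^\infty}\le C(1+t^{-1/2}).
\end{equation}
As $t\to\infty$, it converges to the mean value operator in the
$L^1\to L^\infty$ norm. Let $A=1-\Delta$ with Neumann conditions. This
convergence, the formula $A^{-1}=\int_0^\infty e^{-t}e^{t\Delta}dt$ and the
elliptic $W^{2,3}$-estimate give $\gamma>0$ such that, for
$\varphi\in C(\bar\Omega)$,
\begin{equation}\label{green}
\|\nabla A^{-1}\varphi\|_\infty\le C\|\varphi\|_3,\qquad\text{and}\qquad
A^{-1}\varphi\ge\gamma\io\varphi\quad\text{if }\varphi\ge0.
\end{equation}

Throughout, we set
\[
P=\chi v+\xi w,\qquad z=Av=u-\tau v_t,\qquad U=\int_0^tu\,ds,\qquad
V=\int_0^tv\,ds.
\]
The second and third equations of \eqref{sys} are solved by
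\begin{equation}\label{vw}
v(t)=e^{-tA/\tau}v_0+\int_0^{t/\tau}e^{-\sigma A}u(t-\tau\sigma)\,d\sigma,
\qquad w=w_0e^{-V}.
\end{equation}
For $\tau=0$ we drop the term with $v_0$ and read $t/\tau=\infty$. Integrating
the second equation in time gives
\begin{equation}\label{V}
V=A^{-1}(U+\tau v_0-\tau v).
\end{equation}
In particular $\partial_\nu w=0$, so the problem for $u$ becomes
\begin{equation}\label{ueq}
u_t=\Delta u-\nabla\cdot(u\nabla P)+f(u,w),\qquad
\partial_\nu u=\partial_\nu P=0.
\end{equation}

\begin{lemma}\label{local}
Problem \eqref{sys} has a unique nonnegative classical solution on a maximal
interval $[0,T_m)$. The functions $\nabla P$ and $\Delta P$ are locally
H\"older continuous in $\bar\Omega\times(0,T_m)$. If $u$ is bounded, then
$T_m=\infty$.
\end{lemma}

\begin{proof}
This is the usual fixed point argument. Extend $f$ to $\mathbb R^2$ by
composing it with the nearest-point projection onto $Q$. By \eqref{heat}, the
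map $u\mapsto(v,w)$ given by \eqref{vw} is Lipschitz from bounded subsets of
$C(\bar\Omega\times[0,T])$ into $L^\infty(0,T;W^{1,\infty}(\Omega))^2$. Hence,
by \eqref{heat} and the contraction principle, the Volterra equation
\[
u(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}
\big[f(u,w)-\nabla\cdot(u\nabla P)\big](s)\,ds
\]
has a unique maximal continuous solution, which is global if it is bounded.
Every classical solution satisfies this equation, so uniqueness follows.

For $T<T_m$, the integral term is H\"older continuous on
$\bar\Omega\times[0,T]$, since the source and the flux are bounded there. Also,
$\|e^{t\Delta}u_0\|_{W^{1,\infty}}$ is integrable at $t=0$. Thus $u$ and $U$ are
locally H\"older continuous in $\bar\Omega\times(0,T_m)$. By Schauder estimates
for the $v$-equation and for \eqref{V}, so are the spatial derivatives of
$v,V,w$ up to order two. Schauder theory for \eqref{ueq} now shows that the
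solution is classical. Finally, $f(u,w)\ge0$ where $u<0$, and $\nabla P$ is
bounded on $\Omega\times(0,T)$. Testing \eqref{ueq} with $\min\{u,0\}$ and using
Gronwall's lemma therefore gives $u\ge0$. Then $v\ge0$ and $0\le w\le W$ by
\eqref{vw}.
\end{proof}

\begin{lemma}\label{masslemma}
For $0\le s\le t<T_m$,
\begin{equation}\label{mass}
\|u(t)\|_1\le M_1,\qquad\Big|\int_s^t\!\io f(u,w)\Big|\le M_1,\qquad
\|v(t)\|_2\le C.
\end{equation}
\end{lemma}

\begin{proof}
We have $\frac d{dt}\io u=\io f(u,w)$. If $f\not\equiv0$ and $0<\eta\le b$, the
right side is at most $-\eta\io u+|\Omega|\sup_Q\{f(s,w)+\eta s\}$, where the
supremum is finite and nonnegative. Comparison gives the first bound, and
integrating the identity then gives the second. The third follows from the
first, \eqref{heat} and \eqref{vw}.
\end{proof}

The next estimate rests on the computation in \cite[Lemma 2.2]{YTao}.

\begin{lemma}\label{onesided}
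On $(0,T_m)$,
\begin{equation}\label{DP}
\|(-\Delta P)^+\|_2\le\chi\|z\|_2+C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{V}, $\Delta V\le V+\tau v$. By \eqref{data},
$2\nabla w_0\cdot\nabla V\le A_0+w_0|\nabla V|^2$. Since $Ve^{-V}\le1$,
\begin{align*}
-\Delta w&=e^{-V}\big(-\Delta w_0+2\nabla w_0\cdot\nabla V-w_0|\nabla V|^2
+w_0\Delta V\big)\\
&\le\|\Delta w_0\|_\infty+A_0+W(1+\tau v).
\end{align*}
It remains to use $-\Delta v\le z$ and $\|v\|_2\le C$.
\end{proof}

\section{An Osgood argument and the proof of Theorem \ref{main}}

Fix $t_0>0$ with $2t_0<T_m$. Since $u$ is bounded on
$\bar\Omega\times[0,2t_0]$, we work on $[t_0,T_m)$.

\subsection{From $L^1$ to $L^2$}

If the first alternative of \eqref{cond} holds, let
$L(s)=\prod_{i=1}^r\ln^{[i]}(s+e_r)$, where $\ln^{[r]}e_r=1$. Otherwise let
$L\equiv1$. In both cases $L$ is continuous and nondecreasing on $[0,\infty)$,
and
\begin{equation}\label{L}
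1\le L(s)\le C(1+s)^{1/4},\qquad\int_1^\infty\frac{ds}{sL(s)}=\infty.
\end{equation}
In the first case the integral diverges because $1/((s+e_r)L(s))$ is the
derivative of $\ln^{[r+1]}(s+e_r)$.

\begin{lemma}\label{spacetime}
The function $D(t)=\io u^2/L(u)$ satisfies
\begin{equation}\label{D}
\int_s^tD\le C(1+t-s),\qquad t_0\le s\le t<T_m.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Case I: $\mu_r>0$.} The definition of $\mu_r$ and $f\le a$ give
$f(u,w)\le C-cu^2/L(u)$. Hence \eqref{D} follows from the second bound in
\eqref{mass}.

\textbf{Case II: $\chi M_1C_{GN}^4<4$.} Choose $\beta>\chi$ with
$\beta M_1C_{GN}^4<4$, and put $\varphi=\sqrt{1+u}-1$. Since
$0\le\varphi\le\sqrt u\le\varphi+1$, inequality \eqref{CGN} gives
$\|\sqrt u\|_4\le C_{GN}M_1^{1/4}\|\nabla\varphi\|_2^{1/2}+C$. Taking fourth
powers and using the strict inequality for $\beta$, we get
\[
\beta\|u\|_2^2\le4\|\nabla\varphi\|_2^2+C.
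\]
Let $E=\io[(1+u)\ln(1+u)-u]+\frac{\beta\tau}2\|v\|_{H^1}^2$. Test \eqref{ueq}
with $\ln(1+u)$, and test $\tau v_t+z=u$ with $\beta z$. By \eqref{DP} and
$0\le\ln(1+u)\le u$,
\begin{align*}
E'+4\|\nabla\varphi\|_2^2+\beta\|z\|_2^2
&=-\io\big(u-\ln(1+u)\big)\Delta P+\beta\io uz+\io f\ln(1+u)\\
&\le(\chi+\beta)\|u\|_2\|z\|_2+C\|u\|_2+aM_1.
\end{align*}
The last two displays and Young's inequality yield
\[
E'+\frac{\beta-\chi}4\big(\|u\|_2^2+\|z\|_2^2\big)\le C.
\]
As $\|v\|_{H^1}\le\|z\|_2$, we have $0\le E\le C(\|u\|_2^2+\|z\|_2^2)$. So $E$ is
bounded, and an integration gives \eqref{D}, because $D\le\|u\|_2^2$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{L2}
We have $\|u\|_2+\|z\|_2\le C$ on $[t_0,T_m)$.
\end{lemma}

\begin{proof}
Let $y=1+\|u\|_2^2+\tau\|z\|_2^2$. Since $z=u$ when $\tau=0$, we have
$\|z\|_2^2\le Cy$ for each $\tau\ge0$. Testing \eqref{ueq} with $2u$ and using
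\eqref{DP} and \eqref{GN}, we find
\[
\frac d{dt}\|u\|_2^2+2\|u\|_{H^1}^2=\io u^2(2-\Delta P)+2\io uf
\le C\sqrt y\,\|u\|_{H^1}\|u\|_2+2aM_1.
\]
Testing $\tau z_t+Az=Au$ with $2z$ gives
\[
\tau\frac d{dt}\|z\|_2^2+\|z\|_{H^1}^2\le\|u\|_{H^1}^2
\]
for a.e.\ $t$. (This is trivial for $\tau=0$. For $\tau>0$, parabolic
$L^2$-regularity applied to time difference quotients of $v$ shows that $v_t$,
and hence $z$, belongs to $H^1_{loc}(0,T_m;L^2)\cap L^2_{loc}(0,T_m;H^2)$ and
has zero normal derivative, which justifies the test.) Adding the two
inequalities and using Young's inequality, we obtain
\begin{equation}\label{y}
y'+\tfrac12\|u\|_{H^1}^2+\|z\|_{H^1}^2\le C_1y\|u\|_2^2+C.
\end{equation}

By \eqref{GN} and \eqref{mass}, $\|u\|_3^3\le C_2\|u\|_{H^1}^2$. We may assume
$C_1,C_2\ge1$. For any $K>0$, splitting $\Omega$ into $\{u\le K\}$ and
$\{u>K\}$ gives
\begin{equation}\label{cut}
\|u\|_2^2\le L(K)D+\frac1K\|u\|_3^3\le L(K)D+\frac{C_2}K\|u\|_{H^1}^2.
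\end{equation}
We choose $K=K(t)=4C_1C_2\,y(t)\ge1$. Then \eqref{y} becomes
\begin{equation}\label{y2}
y'+\tfrac14\|u\|_{H^1}^2+\|z\|_{H^1}^2\le C_1yL(K)D+C.
\end{equation}
The dissipation controls $y^{3/2}$. Indeed,
$\|u\|_2^3\le C\|u\|_3^3\le C\|u\|_{H^1}^2$, and
\[
\|z\|_2^4=(v,z)_{H^1}^2\le\|v\|_{H^1}^2\|z\|_{H^1}^2
\le\|v\|_2\|z\|_2\|z\|_{H^1}^2,
\]
so that $\|z\|_2^3\le C\|z\|_{H^1}^2$ by \eqref{mass}. Hence \eqref{y2} implies
\[
K'+cK^{3/2}\le CKL(K)(1+D).
\]
Put $Y=\int_1^K\frac{ds}{sL(s)}$. By \eqref{L},
$0\le Y\le\ln K\le C\sqrt K/L(K)$. Dividing by $KL(K)$ therefore gives
\[
Y'+cY\le C(1+D).
\]
Applying \eqref{D} on unit intervals, we conclude that
\[
Y(t)\le Y(t_0)+C\int_{t_0}^te^{-c(t-s)}(1+D(s))\,ds
\le Y(t_0)+C\sum_{k\ge0}e^{-ck}.
\]
Since the integral in \eqref{L} diverges, $K$ is bounded, and so is $y$.
\end{proof}

\subsection{From $L^2$ to $L^\infty$: end of the proof}\label{sec:last}

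For $t_0\le s\le t<T_m$, let $S(t,s)$ be the solution operator on
$C(\bar\Omega)$, from time $s$ to time $t$, of the linear problem
\[
\varphi_t=\Delta\varphi-\nabla\cdot(\varphi\nabla P),\qquad
\partial_\nu\varphi=0.
\]
It is well defined by Lemma \ref{local}, and it preserves positivity and mass.

\begin{lemma}\label{nash}
For $t_0\le s<t<T_m$,
\[
\|S(t,s)\|_{L^2\to L^\infty}+\|S(t,s)\|_{L^1\to L^3}
\le C\big(1+(t-s)^{-2/3}\big).
\]
\end{lemma}

\begin{proof}
Let $0\le\varphi_0\in C(\bar\Omega)$, and let $\varphi(\sigma)$ denote either
$S(s+\sigma,s)\varphi_0$ or $S(t,t-\sigma)^*\varphi_0$, where
$0\le\sigma\le\min\{1,t-s\}$. The latter function solves the Neumann problem
for $\varphi_\sigma=\Delta\varphi+\nabla P(t-\sigma)\cdot\nabla\varphi$. In both
cases $\varphi\ge0$, the derivative of $\io\varphi$ is either $0$ or
$-\io\varphi\Delta P$, and
$\frac d{d\sigma}\|\varphi\|_2^2+2\|\nabla\varphi\|_2^2=-\io\varphi^2\Delta P$.
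By Lemmas \ref{onesided} and \ref{L2}, $\|(-\Delta P)^+\|_2\le C$. So \eqref{GN}
and Young's inequality give
\begin{equation}\label{two}
\frac d{d\sigma}\|\varphi\|_1\le C\|\varphi\|_2,\qquad
\frac d{d\sigma}\|\varphi\|_2^2+\|\varphi\|_{H^1}^2\le C\|\varphi\|_2^2.
\end{equation}
The second inequality and \eqref{GN} imply
\[
\frac d{d\sigma}\big(\sigma^2\|\varphi\|_2^2\big)
\le C\sigma\|\varphi\|_{H^1}\|\varphi\|_1-\sigma^2\|\varphi\|_{H^1}^2
\le C\|\varphi\|_1^2.
\]
Thus $\|\varphi(\sigma)\|_2\le C\sigma^{-1/2}N(\sigma)$, where
$N(\sigma)=\max_{[0,\sigma]}\|\varphi\|_1$. The first inequality in \eqref{two}
now yields $N(\sigma)\le\|\varphi_0\|_1+C\sqrt\sigma N(\sigma)$. Hence
$N(\sigma)\le2\|\varphi_0\|_1$ for $\sigma\le\delta$, with $\delta\in(0,1]$
independent of $s,t,\varphi_0$. By linearity and duality,
\[
\|S(t,s)\|_{L^1\to L^2}+\|S(t,s)\|_{L^2\to L^\infty}\le C(t-s)^{-1/2}
\qquad\text{if }t-s\le\delta.
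\]
Composing these bounds and using that $S$ is a contraction in $L^1$, we get
$\|S(t,s)\|_{L^1\to L^\infty}\le C(1+(t-s)^{-1})$ for all $s<t$. This gives the
$L^2\to L^\infty$ bound for $t-s>\delta$. It also gives the $L^1\to L^3$ bound,
because $\|\varphi\|_3\le\|\varphi\|_\infty^{2/3}\|\varphi\|_1^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $g=u+f(u,w)$, Duhamel's formula for \eqref{ueq} reads
\begin{equation}\label{duhamel}
u(t)=e^{-(t-t_0)}S(t,t_0)u(t_0)+\int_{t_0}^te^{-(t-s)}S(t,s)g(s)\,ds.
\end{equation}
Here $g\le u+a$, and $u+a$ is bounded in $L^2(\Omega)$. Since $S$ is positive and
$e^{-\sigma}(1+\sigma^{-2/3})$ is integrable on $(0,\infty)$, Lemma \ref{nash}
gives $0\le u\le C$ for $t\ge2t_0$. Hence $u$ is bounded and $T_m=\infty$. By
\eqref{heat} and \eqref{vw}, $v$ is bounded in $W^{1,\infty}(\Omega)$.

As $0\le w\le W$, it remains to bound $\nabla w$. Let $m(t)=\int_0^t\io u$.
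Since $u$ is bounded, $f$ is locally Lipschitz and $f(0,\cdot)\ge0$, there is
$\Lambda>0$ with $f(u,w)\ge-\Lambda u$. Thus $|g|\le f(u,w)+(1+2\Lambda)u$, and
\eqref{mass} gives
\[
\int_0^t\|g\|_1\le M_1+(1+2\Lambda)m(t).
\]
Take $L^3$-norms in \eqref{duhamel} and integrate in time. By Lemma \ref{nash}
and Fubini's theorem,
\[
\|U(t)\|_3\le\int_0^t\|u\|_3\le C+C\int_0^t\|g\|_1\le C(1+m(t)),\qquad t>0.
\]
Since $\io U=m$ and $v$ is bounded, \eqref{green} and \eqref{V} now give
\[
\|\nabla V\|_\infty\le C(1+m),\qquad V\ge\gamma m-C.
\]
Consequently,
\[
|\nabla w|=e^{-V}|\nabla w_0-w_0\nabla V|\le C(1+m)e^{-\gamma m}\le C,
\]
which completes the proof of \eqref{bound}.
\end{proof}

\end{document}
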